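\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Mad}{\mathrm{Mad}}

\begin{document}
\title[Strong edge-colorings of sparse graphs]{A short proof of the $3\Delta$ bound for strong edge-colorings of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge-coloring of a graph $G$ is \emph{strong} if each color class is an induced matching, and $\chi'_s(G)$ denotes the least number of colors in such a coloring. Choi, Kim, Kostochka and Raspaud proved that $\chi'_s(G)\le 3\Delta$ whenever $G$ has maximum average degree $\Mad(G)<3$ and maximum degree at most $\Delta$, where $\Delta\ge7$. We give a short proof based on one counting inequality, one exchange of two colors, and three discharging rules. It also covers $\Delta=6$, and for $\Delta\ge7$ it gives their extension to graphs with $\Mad(G)\le3$ and no $3$-regular subgraph. We add condensed proofs of the other two bounds of their paper.
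\end{abstract}
\maketitle

\section{Introduction}

An edge-coloring of a graph $G$ is \emph{strong} if the edges of each color form an induced matching. The least number of colors in such a coloring is the \emph{strong chromatic index} $\chi'_s(G)$.

\medskip
The notion goes back to Fouquet and Jolivet~\cite{FJ}. A conjecture of Erd\H{o}s and Ne\v{s}et\v{r}il (see~\cite{E}) asserts that $\frac54\Delta^2$ colors suffice for graphs with maximum degree $\Delta$. For large $\Delta$, Molloy and Reed~\cite{MR} obtained $1.998\Delta^2$. Later improvements include $1.835\Delta^2$ by Bonamy, Perrett and Postle~\cite{BPP} and $1.3332\Delta^2$ in a recent preprint of R.~Wang~\cite{W}.

For sparse graphs the bounds become linear in $\Delta$. Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST} showed that $4\Delta+4$ colors suffice for planar graphs, and Bensmail, Harutyunyan, Hocquard and Valicov~\cite{BHHV} showed that $3\Delta+1$ suffice for planar graphs of girth at least $6$. The latter graphs satisfy $\Mad(G)<3$, where the \emph{maximum average degree} $\Mad(G)$ is the largest average degree of a nonempty subgraph of $G$. Ruksasakchai and T.~Wang~\cite{RW} proved the bound $3\Delta+1$, also for list coloring, when $\Mad(G)<3$ and $\Delta\le4$. Choi, Kim, Kostochka and Raspaud~\cite{CKKR} proved the bound $3\Delta$ when $\Mad(G)<3$ and $\Delta\ge7$, and Li, Li, Lv and T.~Wang~\cite{LLLW} saved one more color under a stronger restriction on $\Mad(G)$. See~\cite[Section~4.3]{C} for a survey.

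Our main purpose is to give a short proof of the $3\Delta$ bound.

\begin{theorem}\label{mad3}
If $\Delta\ge6$ is an integer and $G$ is a graph with $\Delta(G)\le\Delta$ and $\Mad(G)<3$, then $\chi'_s(G)\le3\Delta$.
\end{theorem}

For $\Delta\ge7$ this is~\cite[Theorem~1.3]{CKKR}. The case $\Delta=6$ is announced there in a footnote, without proof. As observed in~\cite{CKKR}, the hypothesis cannot be weakened to $\Mad(G)\le3$ when $\Delta\ge7$: attaching $\Delta-3$ leaves to each vertex of $K_4$ gives a graph that needs $4\Delta-6$ colors. It can be so weakened if $3$-regular subgraphs are excluded~\cite[Theorem~5.1]{CKKR}, and we prove this version as well.

The proof in~\cite{CKKR} singles out three kinds of edges that can be colored last, and proceeds through eight claims, one of which needs a potential function. We instead set aside \emph{all} edges that can be colored greedily at the end, and record only the number $f(v)$ of remaining edges at each vertex $v$. The greedy reductions are then replaced by a single inequality for $f$, and the discharging rules use $f$ directly. Only one further configuration has to be excluded, and no potential argument is needed. The same proof gives the list bound $3\Delta+1$ for $\Delta\ge6$ (Remark~\ref{rem:list}).

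Two ingredients come from earlier work. Discarding greedily colorable edges is a standard device, applied to strong edge-coloring for instance in~\cite{BPP}. The edge replacement and color exchange in Claim~\ref{cl:swap} are a special case of one step in the proof of~\cite[Claim~5.5]{CKKR}.

For completeness, we also prove the other two results of~\cite{CKKR}. For these we keep the ideas of the original proofs, and shorten them by reserving a set of colors at each vertex instead of adding and deleting leaves.

\begin{theorem}[\cite{CKKR}]\label{2deg}
If $G$ is $2$-degenerate and has maximum degree $\Delta$, then $\chi'_s(G)\le5\Delta+1$.
\end{theorem}

For large $\Delta$, G.~Yu and R.~Yu~\cite{YY} have improved this to $5\Delta-\Delta^{1/2-\varepsilon}+2$.

\begin{theorem}[\cite{CKKR}]\label{8:3}
If $\Delta\ge9$ is an integer and $G$ is a graph with $\Delta(G)\le\Delta$ and $\Mad(G)<8/3$, then $\chi'_s(G)\le3\Delta-3$.
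\end{theorem}

Section~\ref{sec:prelim} contains notation and the counting inequality. Theorems~\ref{mad3}, \ref{2deg} and~\ref{8:3} are proved, independently of each other, in Sections~\ref{sec:mad3}, \ref{sec:2deg} and~\ref{sec:83}.

\section{Notation and preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. Without a subscript, the degree $d(v)$ and the neighborhood $N(v)$ are taken in $G$. A \emph{$j$-vertex}, a \emph{$j^+$-vertex} and a \emph{$j^-$-vertex} have degree exactly $j$, at least $j$ and at most $j$, respectively, always in $G$. The same prefixes are used for neighbors.

Two distinct edges \emph{conflict} in $G$ if they share an end or are joined by an edge of $G$. A \emph{$k$-coloring} of a set $F\subseteq E(G)$ is a map $F\to[k]$ that gives distinct colors to edges that conflict in $G$. Thus a $k$-coloring of $E(G)$, which we also call a $k$-coloring of $G$, is a strong edge-coloring. Given $F$, let $f(v)$ be the number of edges of $F$ at $v$, and let
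\[
\sigma(v):=\sum_{w\in N(v)}f(w).
\]
For an edge $uv$, the difference $\sigma(u)-f(v)$ is the sum of $f$ over the neighbors of $u$ other than $v$.

\begin{lemma}\label{lem:core}
For every graph $G$ and positive integer $k$, there is a set $F\subseteq E(G)$ such that every $k$-coloring of $F$ extends to $G$, and
\[
\bigl(\sigma(u)-f(v)\bigr)+\bigl(\sigma(v)-f(u)\bigr)\ge k\qquad\text{for all }uv\in F.
\]
\end{lemma}
\begin{proof}
Start with $F=E(G)$. While some edge of $F$ conflicts in $G$ with fewer than $k$ edges of $F$, remove it from $F$. A $k$-coloring of the final set extends greedily to the removed edges, taken in reverse order. Each remaining edge $uv$ conflicts with at least $k$ edges of $F$, and each of these has an end in $N(u)-v$ or in $N(v)-u$.
\end{proof}

The next notion is used only in Sections~\ref{sec:2deg} and~\ref{sec:83}. A \emph{$(k,D)$-system} for $G$ is a proper edge-coloring $c:E(G)\to[k]$ together with a $D$-element \emph{palette} $S(v)\subseteq[k]$ for each vertex $v$, such that
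\begin{equation}\label{eq:pal}
S(u)\cap S(v)=\{c(uv)\}\qquad\text{for all }uv\in E(G).
\end{equation}
Such a $c$ is strong: a common color of the edges $xu$ and $vy$ of a path $xuvy$ would lie in $S(u)\cap S(v)$ and so equal $c(uv)$, although $c$ is proper. While a system is being built, a color of $S(v)$ is \emph{free} if no edge at $v$ has received it yet.

\section{Graphs with maximum average degree less than three}\label{sec:mad3}

The following statement contains both Theorem~\ref{mad3} and~\cite[Theorem~5.1]{CKKR}.

\begin{theorem}\label{thm:main}
Let $\Delta$ be an integer and let $G$ be a graph with $\Delta(G)\le\Delta$. Suppose that
\begin{itemize}
\item[(A1)] $\Delta\ge6$ and $\Mad(G)<3$, or
\item[(A2)] $\Delta\ge7$, $\Mad(G)\le3$, and no subgraph of $G$ is $3$-regular.
\end{itemize}
Then $\chi'_s(G)\le3\Delta$.
\end{theorem}

\subsection{Set-up of the proof}

Fix $\Delta$, and let $G$ be a counterexample with $|V(G)|+|E(G)|$ minimum. Take $F$ from Lemma~\ref{lem:core} with $k=3\Delta$. Then $F$ has no $3\Delta$-coloring, so $F\ne\emptyset$, and
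\begin{equation}\label{eq:key}
\bigl(\sigma(u)-f(v)\bigr)+\bigl(\sigma(v)-f(u)\bigr)\ge3\Delta\qquad\text{for all }uv\in F.
\end{equation}
Every vertex $v$ has $f(v)\ge1$, since otherwise a $3\Delta$-coloring of the induced subgraph $G-v$ would color $F$. By~\eqref{eq:key}, no edge of $F$ joins two $2^-$-vertices.

Call a vertex \emph{loose} if it is a $1$-vertex, or a $2$-vertex with a $2$-neighbor. By the last two observations, a loose vertex $u$ has $f(u)=1$, and its edge in $F$ leads to a $3^+$-vertex. If $u$ has a second neighbor, then that neighbor is a loose $2$-vertex.

Let $G^*$ be obtained from $G$ by deleting the loose vertices. It contains all $3^+$-vertices, so it is nonempty, and the neighbors of each $2$-vertex of $G^*$ are $3^+$-vertices. Call $v\in V(G^*)$ \emph{rich} if $\sigma(v)\ge3\Delta-2$, and \emph{plain} otherwise. We record two consequences of~\eqref{eq:key}:
\begin{align}
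&\text{if $uv\in F$ and $v$ is plain, then $\sigma(u)-f(v)\ge f(u)+3$;}\label{eq:plain}\\
&\text{if $uv\in F$ and $d(v)=2$, then $\sigma(u)-f(v)\ge2\Delta$.}\label{eq:two}
\end{align}

\subsection{Structure of \texorpdfstring{$G$ and $G^*$}{G and G*}}

\begin{claim}\label{cl:swap}
No vertex of $G^*$ has two loose $2$-neighbors.
\end{claim}
\begin{proof}
Suppose that $v\in V(G^*)$ has loose $2$-neighbors $u$ and $u'$, and let $w$ and $w'$ be their other neighbors. Then $vu,vu'\in F$ and $uw,u'w'\notin F$. If $uu'\in E(G)$, then deleting $uu'$ destroys no conflict between edges of $F$, so a $3\Delta$-coloring of $G-uu'$ colors $F$, a contradiction. Since a loose $2$-vertex has only one loose neighbor, it follows that $u,u',w,w'$ are distinct and $ww'\notin E(G)$.

Let $H:=G-uw-u'w'+ww'$, and consider a subgraph $K$ of $H$ that contains $ww'$. It is not $3$-regular, as $d_H(w)=2$. Moreover, $K$ is a single edge or arises from a nonempty subgraph of $G$ by adding two vertices and at most three edges. Hence $H$ inherits (A1) or (A2) from $G$, and by minimality it has a $3\Delta$-coloring $c$.

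Let $e$ and $e'$ be the edges of $F$ at $w$ and $w'$. They conflict in $H$, so $c(e)\ne c(e')$. The edges $vu$ and $vu'$ are pendant in $H$, so their two distinct colors may be exchanged. We may therefore assume that $c(vu)\ne c(e)$ and $c(vu')\ne c(e')$. These are the only pairs of edges of $F$ joined by $uw$ or $u'w'$. Thus $c$ colors $F$ in $G$, a contradiction.
\end{proof}

\begin{claim}\label{cl:rich}
A plain vertex has no loose neighbor. If $v$ is rich and $m=d_{G^*}(v)$, then
\[
\sum_{u\in N_{G^*}(v)}\min\{f(u),4\}\ge\min\{m+9,\Delta+6\}.
\]
Here $m\ge3$, and $m\ge4$ if some $2$-neighbor of $v$ belongs to $G^*$.
\end{claim}
\begin{proof}
Let $v\in V(G^*)$ be rich or have a loose neighbor, let $m=d_{G^*}(v)$, and let $\ell\le\Delta-m$ be the number of its loose neighbors. Put $s:=\sum_{u\in N_{G^*}(v)}f(u)=\sigma(v)-\ell$.

If $v$ has a $1$-neighbor, then~\eqref{eq:key} gives $\sigma(v)\ge3\Delta+1$, so $s\ge2\Delta+m+1$. If $v$ has a loose neighbor but no $1$-neighbor, then~\eqref{eq:key} gives $\sigma(v)\ge3\Delta$, and $\ell=1$ by Claim~\ref{cl:swap}. If $\ell=0$, then $s=\sigma(v)\ge3\Delta-2$. In every case $v$ is rich and
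\[
s\ge\min\{2\Delta+m+1,\,3\Delta-2\}.
\]
In particular $s>2\Delta$, so $m\ge3$, and hence $s\ge2\Delta+4$. This forces $m\ge4$ if $N_{G^*}(v)$ contains a $2$-vertex.

If three vertices $u\in N_{G^*}(v)$ have $f(u)\ge4$, then the sum in the claim is at least $12+(m-3)$. Otherwise it is at least $s-2(\Delta-4)\ge\min\{m+9,\Delta+6\}$.
\end{proof}

\subsection{Discharging}

Give each $v\in V(G^*)$ the charge $\ch(v):=4d_{G^*}(v)$, that is, $4$ units for each incident edge of $G^*$. By Claim~\ref{cl:rich}, a plain vertex $v$ has $d_{G^*}(v)=d(v)\ge2$. Charge moves only along edges of $G^*$, as follows.

\begin{itemize}
\item[(R1)] A rich vertex sends $4-f(u)$ to each neighbor $u$ with $f(u)\le3$.
\item[(R2)] A plain vertex $v$ sends to each $2$-neighbor $u$ charge $2$ if $uv\in F$ or $f(v)\ge4$, and charge $1$ otherwise.
\item[(R3)] A plain $4^+$-vertex sends $1$ to each $3$-neighbor.
\end{itemize}

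Since $f(u)\le d(u)$, a rich vertex sends at least $2$ to a $2$-neighbor, and every $4^+$-vertex sends at least $1$ to a $3$-neighbor. Let $\ch^*(v)$ be the final charge of $v$.

\begin{claim}\label{cl:final}
Every $v\in V(G^*)$ has $\ch^*(v)\ge12$. If $\Delta\ge7$, then the inequality is strict for rich vertices with a $2$-neighbor in $G^*$ and for plain $5^+$-vertices.
\end{claim}
\begin{proof}
A rich vertex $v$ keeps $\min\{f(u),4\}$ of its $4$ units for each edge $vu$ of $G^*$, so Claim~\ref{cl:rich} gives both assertions. Now let $v$ be plain.

\medskip\noindent\textbf{\emph{Case 1.}} $d(v)=2$.
Then $v$ sends nothing and needs to receive $4$. Let $N(v)=\{y,z\}$ with $vy\in F$. If also $vz\in F$, then $v$ receives at least $2$ from each neighbor. So assume $f(v)=1$. If $y$ is rich, then $v$ receives $3$ from $y$ and at least $1$ from $z$. If $y$ is plain, then $f(z)\ge4$ by~\eqref{eq:plain}, and again each neighbor sends at least $2$.

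\medskip\noindent\textbf{\emph{Case 2.}} $d(v)=3$.
We show that $v$ receives at least as much as it sends. We may assume that $N(v)=\{x,y,z\}$ with $d(x)=2$, where $x$ is chosen so that $vx\in F$ if possible. If $vx\in F$, then $f(y)=f(z)=\Delta$ by~\eqref{eq:two}. So $v$ sends $2$ and receives at least $1$ from each of $y$ and $z$.

Otherwise $f(x)=1$, $f(v)\le2$, and $v$ sends $1$ to each $2$-neighbor. We may assume that $vy\in F$, so $y$ is not a $2$-vertex. If $y$ is rich, then $v$ receives at least $2$ and sends at most $2$. If $y$ is plain, then~\eqref{eq:plain} gives $f(z)\ge f(v)+2$. Thus $f(z)\ge4$ if $vz\in F$, and $d(z)>f(z)\ge3$ if $vz\notin F$. Either way $z$ is a $4^+$-vertex, so $v$ sends $1$ and receives at least $1$.

\medskip\noindent\textbf{\emph{Case 3.}} $d(v)\ge4$.
It suffices to show that $\ch^*(v)\ge\min\{2d(v)+4,\Delta+6\}$. For each edge $vu$, the vertex $v$ keeps at least $\min\{d(u),4\}\ge2$ units.

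Suppose that no edge of $F$ joins $v$ to a $2$-vertex. Then $v$ keeps at least $3$ units for each of its edges in $F$, and for all its edges if $f(v)\le3$. So it keeps at least $3$ units for each of some four edges, and $\ch^*(v)\ge2d(v)+4$.

Suppose now that $vx\in F$ with $d(x)=2$. If $v$ has two $4^+$-neighbors, then again $\ch^*(v)\ge2d(v)+4$. Otherwise, the degrees of the vertices in $N(v)-x$ sum to at least $2\Delta$ by~\eqref{eq:two}, and at most one of them exceeds $3$. Hence $\ch^*(v)\ge2+2\Delta-(\Delta-4)=\Delta+6$.
\end{proof}

The total charge is unchanged, so $G^*$ has average degree at least $3$. This contradicts (A1), and Theorem~\ref{mad3} is proved.

Under (A2), every vertex of $G^*$ has final charge exactly $12$. As $G^*$ is not $3$-regular, it has a vertex $x$ with $d_{G^*}(x)\le2$. By Claim~\ref{cl:rich}, $x$ is a plain $2$-vertex. Let $N(x)=\{y,z\}$ with $xy\in F$. By Claim~\ref{cl:final}, both $y$ and $z$ are plain $4^-$-vertices. But~\eqref{eq:plain} gives $f(z)\ge f(x)+3$. So $f(z)\ge5$ if $xz\in F$, and $d(z)>f(z)\ge4$ if $xz\notin F$. This contradiction proves Theorem~\ref{thm:main}.\qed

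\begin{remark}\label{rem:list}
Under (A1), the set $F$ constructed in Lemma~\ref{lem:core} for $k=3\Delta+1$ is empty, so $G$ can be colored greedily from arbitrary lists of size $3\Delta+1$. Indeed, suppose $F\ne\emptyset$ and delete the vertices with $f(v)=0$. Minimality was used above only to obtain $f\ge1$ and Claim~\ref{cl:swap}. Now every vertex $v$ of $G^*$ with a loose neighbor has $\sigma(v)\ge3\Delta+1$, so Claim~\ref{cl:rich} follows without Claim~\ref{cl:swap}. The discharging then gives $\Mad(G)\ge3$, a contradiction.
\end{remark}

\section{\texorpdfstring{$2$}{2}-degenerate graphs}\label{sec:2deg}

To prove Theorem~\ref{2deg}, we assume $\Delta\ge1$ and build a $(5\Delta+1,\Delta+2)$-system in one pass. The two spare colors in each palette play the role of the two extra leaves in~\cite[Section~3]{CKKR}.

Order the vertices so that each has at most two earlier neighbors, its \emph{parents}, and process them in this order. The edges from a vertex to its parents are colored when its last parent is processed. Let $v$ be the current vertex, let $q\le2$ be the number of its parents, and let $P$ be the union of their palettes. Let $u_1,\dots,u_t$ be the vertices whose last parent is $v$, so $t\le\Delta-q$. Let $w_i$ be the other parent of $u_i$, if there is one.
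\begin{itemize}
\item[(S1)] Give each $u_iw_i$ in turn a free color of $S(w_i)$ that is not on an edge from $v$ to a parent of $v$. This is possible because at least three colors of $S(w_i)$ are free.
\item[(S2)] Give each $vu_i$ in turn a color that is outside $P\cup S(w_i)$ and is not used at any $u_j$ with $j\ne i$. At most $(q+1)(\Delta+2)+2(t-1)\le(q+3)\Delta\le5\Delta$ colors are excluded.
\item[(S3)] Form $S(v)$ from the $q+t$ colors now used at $v$ and $\Delta+2-q-t$ further colors that are outside $P$ and not used at any $u_i$. This is possible because $|P|+2t+(\Delta+2-q-t)\le4\Delta+2\le5\Delta+1$.
\end{itemize}
The resulting edge-coloring $c$ is proper. Let $x$ be a parent of $y$. Then $c(xy)\in S(x)\cap S(y)$. By (S2) and (S3) at $y$, the only other possible member of this intersection is $c(x'y)$, where $x'$ is a second parent of $y$. If $x$ precedes $x'$, then $c(x'y)\notin S(x)$ by (S2) at $x'$. If $x'$ precedes $x$, then $c(x'y)\notin S(x)$ by (S1)--(S3) at $x$. Hence~\eqref{eq:pal} holds.\qed

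\section{Graphs with maximum average degree less than \texorpdfstring{$8/3$}{8/3}}\label{sec:83}

We show that every graph satisfying the hypotheses of Theorem~\ref{8:3} has a $(3\Delta-3,\Delta)$-system. Let $G$ be a counterexample with the fewest vertices; it has no isolated vertex. Following~\cite{CKKR}, call a $2$-vertex \emph{special} if it has a $(\Delta-1)^+$-neighbor. The next claim merges~\cite[Claims~4.1--4.3]{CKKR}.

\begin{claim}\label{cl:83}
There is no vertex $u$ with $N(u)=\{w,v_1,\dots,v_t\}$, where $0\le t\le2$ and each $v_i$ is a non-special $2$-vertex.
\end{claim}
\begin{proof}
Choose such a $u$ with $t$ minimum. If $t=2$, then $v_1v_2\notin E(G)$, since otherwise $v_1$ would be a better choice. So the other neighbor $x_i$ of each $v_i$ lies in $H:=G-\{u,v_1,\dots,v_t\}$, and $d(x_i)\le\Delta-2$. The vertices $w,x_1,\dots,x_t$ need not be distinct.

Take a system for $H$ and color $uw$ with a free color $\gamma\in S(w)$. Let $\alpha_i:=\gamma$ if $\gamma\in S(x_i)$, and otherwise choose $\alpha_i\in S(x_i)\setminus S(w)$. The set $A:=\{\gamma,\alpha_1,\dots,\alpha_t\}$ satisfies $A\cap S(w)=\{\gamma\}$ and $1\le|A\cap S(x_i)|\le2$. Color each $v_ix_i$ in turn with a free color $\beta_i\in S(x_i)\setminus A$; at least three colors of $S(x_i)$ are free at that moment. Let $B:=\{\beta_1,\dots,\beta_t\}$. As $2\Delta+3<3\Delta-3$, we can give the edges $uv_i$ distinct colors $\delta_i\notin S(w)\cup S(x_i)\cup B$.

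Enlarge $A\cup\{\delta_1,\dots,\delta_t\}$ to a palette $S(u)$ using colors outside $S(w)\cup B$, of which there are at least $2\Delta-5\ge\Delta$. Since $S(u)$ meets $S(x_i)$, at least $\Delta-2$ colors lie outside $S(u)\cup S(x_i)$. Let $S(v_i)$ consist of $\beta_i$, $\delta_i$ and $\Delta-2$ of these colors. We have $S(u)\cap S(w)=\{\gamma\}$, $\beta_i\notin S(u)$ and $\delta_i\notin S(x_i)$, so this is a system for $G$, a contradiction.
\end{proof}

The discharging is that of~\cite{CKKR}. By Claim~\ref{cl:83}, $G$ has no $1$-vertex, a non-special $2$-vertex has no $2$-neighbor, and a $3$-vertex has at most one non-special $2$-neighbor. Start with charge $d(v)$ at each vertex $v$. Let every $(\Delta-1)^+$-vertex send $2/3$ to each $2$-neighbor, and every other $3^+$-vertex send $1/3$ to each non-special $2$-neighbor. Then $2$-vertices and $3$-vertices end with at least $8/3$. A vertex with $4\le d(v)\le\Delta-2$ keeps at least $2d(v)/3\ge8/3$, and a $(\Delta-1)^+$-vertex keeps at least $(\Delta-1)/3\ge8/3$. This contradicts $\Mad(G)<8/3$ and proves Theorem~\ref{8:3}.\qed

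\begin{thebibliography}{99}

\bibitem{BHHV} J.~Bensmail, A.~Harutyunyan, H.~Hocquard and P.~Valicov, Strong edge-colouring of sparse planar graphs, \emph{Discrete Appl. Math.} 179 (2014), 229--234.

\bibitem{BPP} M.~Bonamy, T.~Perrett and L.~Postle, Colouring graphs with sparse neighbourhoods: bounds and applications, \emph{J. Combin. Theory Ser. B} 155 (2022), 278--317.

\bibitem{CKKR} I.~Choi, J.~Kim, A.~V.~Kostochka and A.~Raspaud, Strong edge-colorings of sparse graphs with large maximum degree, \emph{European J. Combin.} 67 (2018), 21--39. Statement numbers refer to arXiv:1610.05406.

\bibitem{C} D.~W.~Cranston, Coloring, list coloring, and painting squares of graphs (and other related problems), arXiv:2210.05915.

\bibitem{E} P.~Erd\H{o}s, Problems and results in combinatorial analysis and graph theory, \emph{Discrete Math.} 72 (1988), 81--92.

\bibitem{FGST} R.~J.~Faudree, A.~Gy\'arf\'as, R.~H.~Schelp and Zs.~Tuza, The strong chromatic index of graphs, \emph{Ars Combin.} 29B (1990), 205--211.

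\bibitem{FJ} J.-L.~Fouquet and J.-L.~Jolivet, Strong edge-colorings of graphs and applications to multi-$k$-gons, \emph{Ars Combin.} 16A (1983), 141--150.

\bibitem{LLLW} X.~Li, Y.~Li, J.-B.~Lv and T.~Wang, Strong edge-colorings of sparse graphs with $3\Delta-1$ colors, \emph{Inform. Process. Lett.} 179 (2023), 106313.

\bibitem{MR} M.~Molloy and B.~Reed, A bound on the strong chromatic index of a graph, \emph{J. Combin. Theory Ser. B} 69 (1997), 103--109.

\bibitem{RW} W.~Ruksasakchai and T.~Wang, List strong edge coloring of some classes of graphs, \emph{Australas. J. Combin.} 68 (2017), 106--117.

\bibitem{W} R.~Wang, Strong edge coloring via random star forests, arXiv:2612.02357.

\bibitem{YY} G.~Yu and R.~Yu, Strong edge-coloring of $2$-degenerate graphs, arXiv:2301.12924.

\end{thebibliography}
\end{document}
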